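\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\numberwithin{table}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\Sy}{\mathrm{S}} \newcommand{\C}{\mathrm{C}}
\newcommand{\SL}{\mathrm{SL}} \newcommand{\Sp}{\mathrm{Sp}} \newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Or}{\mathrm{O}} \newcommand{\Ho}{\mathrm{H}}
\newcommand{\bbC}{\mathbb{C}} \newcommand{\bbF}{\mathbb{F}} \newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\cB}{\mathcal{B}} \newcommand{\cC}{\mathcal{C}} \newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}} \newcommand{\cF}{\mathcal{F}} \newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}} \newcommand{\cX}{\mathcal{X}} \newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Rep}{\operatorname{Rep}} \newcommand{\Vect}{\mathrm{Vec}}
\newcommand{\End}{\operatorname{End}} \newcommand{\Fun}{\operatorname{Fun}}
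\newcommand{\FPdim}{\operatorname{FPdim}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Hopf algebras not built from group-theoretical ones]{Semisimple Hopf algebras that cannot be built from group-theoretical ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct semisimple Hopf algebras that are not group-theoretical and whose Morita classes contain only simple Hopf algebras. They cannot be obtained from group-theoretical Hopf algebras by extensions, even if Morita equivalences and double crossed products are allowed at every step. This answers a question of Andruskiewitsch and M\"uller.
\end{abstract}

\maketitle

\section{Introduction}

A Hopf algebra $A$ is an \emph{extension} of $Q$ by $B$ if $B$ is a normal Hopf subalgebra of $A$ and $Q=A/AB^+$, where $B^+$ is the augmentation ideal of $B$. It is \emph{simple} if it has no normal Hopf subalgebra other than the ground field and itself, and it is a \emph{double crossed product} of Hopf subalgebras $B$ and $C$ if the multiplication map $B\otimes C\to A$ is bijective. All Hopf algebras below are finite-dimensional and semisimple over $\bbC$. Two of them are \emph{Morita equivalent} if their representation categories are Morita equivalent fusion categories, that is, have braided equivalent Drinfeld centers. We call $A$ \emph{group-theoretical} if $\Rep A$ is Morita equivalent to a pointed fusion category. The purpose of this paper is to settle the following problem of Andruskiewitsch and M\"uller~\cite{AM}.

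\begin{problem}\label{Prb}
Decide whether every semisimple Hopf algebra can be obtained from group-theoretical ones by successive extensions.
\end{problem}

Group factorizations are a classical source of semisimple Hopf algebras. Kac~\cite{Kac} obtained Hopf algebras from \emph{exact} factorizations $G=HK$, meaning those with $H\cap K=1$, and Natale~\cite{Natale} proved that these are group-theoretical. For an application of the classification of factorizations of almost simple groups to this construction, see~\cite{GLWX}. By Ostrik~\cite{Ostrik}, group-theoretical Hopf algebras in general come from factorizations in which $H\cap K$ carries a nondegenerate $2$-cocycle. Etingof, Nikshych and Ostrik~\cite{ENO2005} asked whether there are any other semisimple Hopf algebras. Nikshych~\cite{Nik2008} found some, of dimension $4p^2$, and his construction was extended in~\cite{GNN}. Since Nikshych's examples are extensions of group-theoretical Hopf algebras, Problem~\ref{Prb} is the natural successor of that question.

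Every Hopf algebra is an iterated extension of simple ones, so the problem is really about simple Hopf algebras. Twists of group algebras of simple groups are simple~\cite{Nik1998}, and so are certain twists of symmetric and supersolvable groups~\cite{GN}. Andruskiewitsch and M\"uller record that all the simple examples known to them are twists of group algebras or duals of these, and they also ask whether every simple one is Morita equivalent to a group algebra. We know of no published simple example that is not group-theoretical. The examples of~\cite{GN} show that simplicity is not a Morita invariant, and we therefore look for an answer that holds throughout a Morita class.

\begin{theorem}\label{Thm}
Let $n\geqslant18$ with $n\equiv6\pmod{12}$. Then for infinitely many primes $p$ there is a semisimple Hopf algebra $A$ of dimension $p^d\,n!/2$, for some $d\geqslant1$, with the following properties:
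\begin{enumerate}[{\rm(a)}]
\item $\Rep A$ is not group-theoretical, and is not solvable in the sense of~\cite{ENO2011};
\item every Hopf algebra Morita equivalent to $A$ is simple;
\item no Hopf algebra Morita equivalent to $A$ is a double crossed product of two proper Hopf subalgebras.
\end{enumerate}
\end{theorem}

By~(b) and~(c), the Hopf algebras outside the Morita class of $A$ form a class closed under extensions, double crossed products and Morita equivalence. Hence Problem~\ref{Prb} has a negative answer, in the following strong form.

\begin{corollary}\label{Cor}
Let $\mathfrak{G}$ be the smallest class of Hopf algebras that contains all those with group-theoretical or solvable representation category and is closed under extensions, double crossed products and Morita equivalence. Then $\mathfrak{G}$ contains none of the Hopf algebras in Theorem~$\ref{Thm}$.
\end{corollary}

Like Li, Wang and Xia~\cite{LWX}, we certify a factorization by a transitive action and determine the intersection of the factors exactly. Their Lemmas~4.1 and~4.2 yield $\Sp_4(2)'=\SL_2(4)\,(2^2{:}\Sp_2(2))$, with intersection $2^2$. This is a factorization of $\A_6$, and we use a similar factorization $G=HK$ of $G=\A_n$ with the same intersection. We then find an orthogonal $\bbF_pG$-module $W$ that is the direct sum of an $H$-invariant and a $K$-invariant Lagrangian subspace, but has no $G$-invariant Lagrangian subspace. The two Lagrangians and the intersection $H\cap K$ produce the Hopf algebra. It cannot be decomposed because $G$ has no exact factorization into proper subgroups and $W$ has no $G$-invariant Lagrangian.

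\begin{remark}
We add some comments on the theorem and its proof.
\begin{enumerate}[{\rm(I)}]
\item The dual, the Drinfeld twists and the cocycle twists of $A$ are Morita equivalent to $A$. Thus Corollary~\ref{Cor} covers these operations too.
\item The module $W$ is found by counting. Its multiplicities modulo $2$ are chosen in a binary vector space, and each requirement costs a limited number of dimensions, as listed in Table~\ref{Tab}. No computer is used, and we do not try to make $d$ small.
\item The use of invariant Lagrangians to rule out group-theoreticity comes from~\cite{Nik2008,GNN}. Section~\ref{SecHopf} is a direct treatment of a special case of the theory of module categories over graded fusion categories~\cite{MM}.
\item The categories $\Rep A$ are weakly group-theoretical, so we say nothing on whether all semisimple Hopf algebras have that property (see~\cite{ENO2011}). Nor do we make any claim about the class obtained by also allowing Hopf subalgebras and quotients.
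\end{enumerate}
\end{remark}

\begin{table}[htbp]
\caption{Conditions on a binary space of dimension at least $e(n-1)+39$, where $e(r)$ is the number of even cycle types of degree $r$}\label{Tab}
\begin{tabular}{|l|l|l|l|}
\hline
Row & Requirement & Cost at most & Lemma\\
\hline
1 & no fixed vectors & $2$ & \ref{LemFamily}\\
2 & an $H$-invariant Lagrangian & $e(n-1)$ & \ref{LemFamily}\\
3 & a $K$-invariant Lagrangian & $5$ & \ref{LemFamily}\\
4 & the two Lagrangians are complementary & $4$ & \ref{LemTransversal}, \ref{LemFamily}\\
5 & two associators are trivial & $12$ & \ref{LemAssociator}\\
\hline
\end{tabular}
\end{table}

\section{Preliminaries}

We refer to~\cite{EGNO} for fusion categories, and state here the results that we use. In this section $G$ is any finite group. We write $\cZ(\cC)$ for the center of $\cC$, and $\Vect_G^\alpha$ for the category of $G$-graded vector spaces with associator $\alpha$. A \emph{$G$-extension} of $\cD$ is a fusion category $\cC=\bigoplus_{g\in G}\cC_g$ graded by $G$, with $\cC_1=\cD$ and all $\cC_g$ nonzero. In each component the squares of the dimensions of the simple objects add up to $\FPdim\cD$.

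The first lemma is~\cite[Theorem~3.5 and Corollaries~3.7 and~3.10]{GNN}, and the second is in~\cite[Sections~2.4 and~2.5]{GNN}.

\begin{lemma}\label{LemCenter}
Let $\cC$ be a $G$-extension of $\cD$.
\begin{enumerate}[{\rm(a)}]
\item $\cZ(\cC)$ is the equivariantization $\cN^G$ of a $G$-extension $\cN$ of $\cZ(\cD)$, under an action in which $g$ sends $\cN_x$ to $\cN_{gxg^{-1}}$.
\item The objects of $\cN^G$ whose underlying object is a multiple of the unit form a Tannakian subcategory $\cE\cong\Rep G$. The de-equivariantization by $\cE$ of the centralizer of $\cE$ is equivalent to $\cZ(\cD)$.
\item $\cC$ is group-theoretical if and only if $\cZ(\cD)$ has a $G$-stable Lagrangian subcategory.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{LemEquiv}
Let $\cF$ be a fusion category, and let $\Rep G$ be a Tannakian subcategory of $\cZ(\cF)$ on which the forgetful functor to $\cF$ is fully faithful. Then $\cF\cong\cD^G$ for a fusion category $\cD$ with a $G$-action, and $\cF$ is Morita equivalent to the $G$-extension $\cD\rtimes G$ of $\cD$.
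\end{lemma}

A subspace $U$ of a space with a nondegenerate symmetric bilinear form is \emph{Lagrangian} if $U=U^\perp$. Let $p$ be an odd prime, let $V$ be a finite vector space over $\bbF_p$, and let $W=V\oplus V^*$ with its hyperbolic form. Then $\cZ(\Vect_V)$ is pointed with group of simple objects $W$, and its Lagrangian subcategories correspond to the Lagrangian subspaces of $W$. By Lemma~\ref{LemCenter}(a), a $G$-extension of $\Vect_V$ induces a homomorphism $\rho\colon G\to\Or(W)$. Part~(a) below is proved in~\cite[Appendix]{EG}, and part~(b) in~\cite[Section~10]{ENO2010}.

\begin{lemma}\label{LemExtension}
With this notation the following hold.
\begin{enumerate}[{\rm(a)}]
\item Every homomorphism $\rho\colon G\to\Or(W)$ is induced by a $G$-extension $\cC$ of $\Vect_V$.
\item The equivalence classes of indecomposable $\Vect_V$-module categories correspond bijectively to the Lagrangian subspaces of $W$. The module categories $\Vect_V$ and $\Vect$ correspond to $V^*$ and $V$, respectively. If $\cM$ corresponds to $U$, then $\cC_g\boxtimes_{\Vect_V}\cM$ corresponds to $\rho(g)U$.
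\end{enumerate}
\end{lemma}

The next lemma is a case of the description of module categories and module functors over $\Vect_G$ in~\cite[Sections~2 and~3]{Ostrik}.

\begin{lemma}\label{LemOstrik}
Let $\cM$ be a $\Vect_G$-module category such that $G$ is transitive on the simple objects of $\cM$, with stabilizer $\Lambda$. Then there is $\mu\in\Ho^2(\Lambda,\bbC^\times)$ with the following property. For each $2$-cocycle $\varphi$ of $G$, the number of simple modules in $\cM$ over the twisted group algebra $\bbC_\varphi[G]$ equals the number of irreducible projective representations of $\Lambda$ with class $\mu\cdot\varphi|_\Lambda$.
\end{lemma}

For a Hopf algebra $A$ with antipode $S$, we identify $\cZ(\Rep A)$ with the category of left Yetter--Drinfeld modules, whose braiding is $x\otimes y\mapsto x_{(-1)}y\otimes x_{(0)}$. Up to reversing the braiding, this is also the center of the category of $A$-comodules. For a Hopf subalgebra $B$ of $A$, let $\cX_B$ consist of the Yetter--Drinfeld modules whose coaction has coefficients in $B$, and let $\cY_B$ consist of those on which $B$ acts through the counit. Both are fusion subcategories.

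\begin{lemma}\label{LemYD}
Let $B$ and $C$ be proper Hopf subalgebras of $A$.
\begin{enumerate}[{\rm(a)}]
\item If $B$ is normal and $B\neq\bbC$, then $\cX_B\neq\Vect$ and $\cY_B\neq\Vect$.
\item If $A$ is a double crossed product of $B$ and $C$, then $\cX_B\neq\Vect$ and $\cX_C\neq\Vect$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $A$ is a Yetter--Drinfeld module under left multiplication and the coaction
\[
\delta(a)=a_{(1)}S(a_{(3)})\otimes a_{(2)}.
\]
Since $\delta(B^+)\subseteq B\otimes B^+$, the left ideal $AB^+$ is a Yetter--Drinfeld submodule. The quotient $N=A/AB^+$ has dimension $\dim A/\dim B>1$ by the Nichols--Zoeller theorem~\cite{NZ}. As $N$ is a cyclic $A$-module, it is not a multiple of the unit object.

In case~(a) we have $AB^+=B^+A$, and so $N$ lies in $\cY_B$. Moreover, $B$ with the adjoint action and the comultiplication is an object of $\cX_B$ with nontrivial coaction.

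In case~(b) we have $A=BC$, and applying $S$ gives $A=CB$. Hence $C$ maps onto $N$. Since $\delta(C)\subseteq C\otimes C$, it follows that $N$ lies in $\cX_C$. In the same way $A/AC^+$ lies in $\cX_B$.
\end{proof}

An \emph{orthogonal} module is a module with an invariant nondegenerate symmetric bilinear form.

\begin{lemma}\label{LemLagrangian}
Let $W$ be an orthogonal $G$-module over a splitting field of characteristic not dividing $2|G|$. If $W$ has a $G$-invariant Lagrangian, then every self-dual irreducible module has even multiplicity in $W$. The converse holds over an algebraically closed field.
\end{lemma}

\begin{proof}
If $U$ is an invariant Lagrangian, then $W\cong U\oplus W/U\cong U\oplus U^*$, which gives the first assertion. For the converse, write $W$ as the orthogonal sum of its self-dual isotypic components and of sums of two distinct isotypic components dual to each other. In a summand of the second kind, either component is a Lagrangian. A summand of the first kind is $T\otimes E$ with $T$ irreducible, where $E$ has even dimension and carries a nondegenerate symmetric or alternating form. Then $E$ has a subspace $E_0=E_0^\perp$, and $T\otimes E_0$ is a Lagrangian.
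\end{proof}

\section{Notation}

From now on let $n=6m$ with $m\geqslant3$ odd, let $\Omega$ be the set of pairs $(s,i)$ where $s$ is a $2$-subset of $\{1,2,3,4\}$ and $i\in\bbZ/m\bbZ$, and let $G=\A_n$ be the alternating group on $\Omega$. Let $H=\A_{n-1}$ be the stabilizer of $(\{1,2\},0)$ in $G$, let $K=\Sy_4\times\C_m$ act on $\Omega$ coordinatewise with $\C_m$ regular, and let $L=H\cap K$.

Let $o(r)$ and $e(r)$ be the numbers of cycle types of odd and of even permutations of degree $r$. Let $\Sigma$ be the set of irreducible characters of $G$ that extend to $\Sy_n$. These are afforded by rational representations, and hence by orthogonal modules. For a $G$-module $W$ over $\Qbar$, let
\[
\pi(W)\in\bbF_2^\Sigma
\]
be the vector of the multiplicities in $W$ of the members of $\Sigma$, taken modulo $2$. We use the same notation over a finite splitting field of characteristic not dividing $|G|$, by means of Brauer characters.

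A \emph{triple} $(W,U_1,U_2)$ consists of an orthogonal $G$-module $W$, an $H$-invariant Lagrangian $U_1$ of $W$ and a $K$-invariant Lagrangian $U_2$ of $W$. It is \emph{transversal} if $U_1\cap U_2=0$. Orthogonal direct sums of triples are formed componentwise.

\section{The factorization and its transversal triples}\label{SecGroups}

The first two lemmas contain what we need about factorizations of $G$.

\begin{lemma}\label{LemFactorization}
We have $K\leqslant G$ and $G=HK$ with $L=\langle(1\,2),(3\,4)\rangle\cong2^2$. Moreover, the restriction map $\Ho^2(K,\bbC^\times)\to\Ho^2(L,\bbC^\times)\cong\C_2$ is surjective.
\end{lemma}

\begin{proof}
The action of $K$ on $\Omega$ is faithful. A transposition of $\Sy_4$ induces a product of $2m$ transpositions on $\Omega$, and $\C_m$ has odd order, so $K\leqslant G$. As $K$ is transitive with point stabilizer $\langle(1\,2),(3\,4)\rangle$, we obtain $G=HK$ and the description of $L$.

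View $\Sy_4$ as the rotation group of the cube. Its preimage in $\mathrm{SU}(2)$ gives a projective representation of $K$ of degree $2$. The preimage of $L$ is noncyclic of order $8$ with a unique involution, and so is a quaternion group. Hence the representation stays irreducible on $L$, and its class restricts nontrivially.
\end{proof}

The next lemma can be read off from the work of Wiegold and Williamson~\cite{WW}. We include a short derivation.

\begin{lemma}\label{LemNoExact}
If $G=XY$ with $X\cap Y=1$, then $X=1$ or $Y=1$.
\end{lemma}

\begin{proof}
Suppose that $X$ and $Y$ are nontrivial, so that both are proper. As $n\notin\{6,8,10\}$, it follows from~\cite[Theorem~D]{LPS} that, after interchanging $X$ and $Y$ if necessary, $\A_{n-k}\leqslant X\leqslant\Sy_{n-k}\times\Sy_k$ and $Y$ is $k$-homogeneous for some $1\leqslant k\leqslant5$. By~\cite{Kantor}, a $k$-homogeneous group that is not $k$-transitive, of degree at least $2k$, has degree odd or divisible by $4$. Thus $Y$ is $k$-transitive, and it is sharply $k$-transitive because $Y\cap\A_{n-k}=1$.

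We use the theorems of Jordan and Zassenhaus on such groups (see~\cite[Section~7.6]{DixonMortimer}). If $k\geqslant4$, then $n\leqslant12$. If $k=2$, then $n$ is a prime power. Neither is the case. If $k=3$, then $n=q+1$ for a prime power $q$, and either $q$ is a square or $Y=\PGL_2(q)$. Now $q\equiv2\pmod3$ is not a square, while $\PGL_2(q)$ contains an $n$-cycle, which is odd. Finally, if $k=1$, then an involution of $Y$ is a product of $3m$ transpositions, which is again odd.
\end{proof}

We next measure the room available for choosing a module.

\begin{lemma}\label{LemCount}
We have $|\Sigma|=o(n)$, and the irreducible characters of $\Sy_{n-1}$ have exactly $e(n-1)$ distinct restrictions to $H$. Moreover, $o(n)-e(n-1)\geqslant39$.
\end{lemma}

\begin{proof}
Computing in two bases the trace of multiplication by the sign character on the class functions of $\Sy_r$, we see that $e(r)-o(r)$ is the number of self-conjugate partitions of $r$. Hence conjugation has $e(r)$ orbits on the partitions of $r$, and $o(r)$ of them have size $2$. The orbits correspond to the distinct restrictions to $\A_r$ of the irreducible characters of $\Sy_r$, and the orbits of size $2$ to the irreducible restrictions. This proves the first sentence.

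Lengthening a longest cycle by one is a bijection from the even cycle types of degree $n-1$ to the odd cycle types of degree $n$ with a unique longest cycle. So $o(n)-e(n-1)$ counts the odd cycle types of degree $n$ with at least two longest cycles. Adding a fixed point shows that this number does not decrease as the degree grows. The integers $18$ and $17$ have $385$ and $297$ partitions, of which $5$ are self-conjugate in each case. Thus $o(18)-e(17)=190-151=39$.
\end{proof}

The following lemma is the main step of this section. It shows that a parity condition on the $L$-module $U_1\cap U_2$ is enough to make a triple transversal, once a hyperbolic module has been added.

\begin{lemma}\label{LemTransversal}
Let $(W,U_1,U_2)$ be a triple over $\Qbar$ such that $W^H=0$ and each of the four irreducible characters of $L$ has even multiplicity in $U_1\cap U_2$. Then there is a transversal triple $(W',U_1',U_2')$ over $\Qbar$ with $(W')^G=0$ and $\pi(W')=\pi(W)$.
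\end{lemma}

\begin{proof}
Let $I=U_1\cap U_2$. The elements of $L$ act as $\pm1$ on each isotypic component of $I$, and these components have even dimension. Hence $I$ has an $L$-invariant nondegenerate alternating form. Extend it by zero on an invariant complement to an $L$-invariant alternating form $\theta$ on $W$.

Let $M=\Qbar G\otimes_{\Qbar H}W$, and let $W'$ be the orthogonal sum of $W$ and the hyperbolic module $M\oplus M^*$. Denote the form on $W'$ by $\langle\,,\rangle$. Since $M^G\cong W^H=0$, we have $(W')^G=0$. Since the members of $\Sigma$ are real, $\pi(W')=\pi(W)$.

Define an $H$-homomorphism $a\colon W\to M$ by $aw=1\otimes w$. As $G=KH$ and $H\cap K=L$, the restriction of $M$ to $K$ is $\Qbar K\otimes_{\Qbar L}W$. The $L$-invariance of $\theta$ therefore allows us to define a $K$-homomorphism $b\colon W\to M^*$ by
\[
\langle k\otimes u,bw\rangle=\tfrac12\theta(u,k^{-1}w)\quad\text{for $k\in K$ and $u,w\in W$}.
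\]
Taking $k=1$ gives
\begin{equation}\label{EqnTheta}
\langle au,bv\rangle-\langle bu,av\rangle=\theta(u,v)\quad\text{for $u,v\in W$}.
\end{equation}
Let $a^*\colon M^*\to W$ and $b^*\colon M\to W$ be the adjoints of $a$ and $b$. For $t\in\Qbar$ consider the Eichler transformations $\sigma$ and $\tau$ of $W'$ given, for $w\in W$, $x\in M$ and $f\in M^*$, by
\begin{align*}
\sigma w&=w+taw,&\sigma x&=x,&\sigma f&=f-ta^*f-\tfrac12t^2aa^*f,\\
\tau w&=w+tbw,&\tau f&=f,&\tau x&=x-tb^*x-\tfrac12t^2bb^*x.
\end{align*}
Both are isometries, $\sigma$ commutes with $H$, and $\tau$ commutes with $K$. Thus, with
\[
U_1'=\sigma(U_1\oplus M^*)\quad\text{and}\quad U_2'=\tau(U_2\oplus M),
\]
we have a triple $(W',U_1',U_2')$. It is transversal if the pairing between $U_1'$ and $U_2'$ is nondegenerate.

For $u\in U_1$, $f\in M^*$, $v\in U_2$ and $x\in M$ we compute
\begin{align*}
\langle\sigma u,\tau v\rangle&=\langle u,v\rangle+t^2\langle au,bv\rangle,&
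\langle\sigma u,\tau x\rangle&=-t\langle bu,x\rangle+O(t^3),\\
\langle\sigma f,\tau v\rangle&=-t\langle f,av\rangle+O(t^3),&
\langle\sigma f,\tau x\rangle&=\langle f,x\rangle+O(t^2).
\end{align*}
Regard $t$ as a variable. The last block is invertible over $\Qbar[[t]]$, and by~\eqref{EqnTheta} its Schur complement is the pairing
\[
\langle u,v\rangle+t^2\theta(u,v)+O(t^4)
\]
on $U_1\times U_2$. The constant term has left and right radical $I$, and $\theta$ is nondegenerate on $I$. So the determinant of the Schur complement is a nonzero multiple of $t^{2\dim I}$ plus terms of higher order. The determinant of the whole pairing is therefore a nonzero polynomial in $t$, and we choose $t$ not to be one of its roots.
\end{proof}

We now meet the requirements in Rows~1--4 of Table~\ref{Tab}.

\begin{lemma}\label{LemFamily}
For infinitely many primes $p$ not dividing $|G|$, the field $\bbF_p$ is a splitting field for $G$ and there are $28$ transversal triples over $\bbF_p$ whose modules $W_1,\dots,W_{28}$ satisfy $W_i^G=0$ and have $\pi(W_1),\dots,\pi(W_{28})$ linearly independent.
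\end{lemma}

\begin{proof}
We first work over $\Qbar$. For $z\in\bbF_2^\Sigma$, let $W(z)$ be the orthogonal sum of one irreducible module for each character in the support of $z$, so that $\pi(W(z))=z$. We impose three kinds of linear conditions on $z$.
\begin{itemize}
\item The support of $z$ omits the two constituents of the permutation character of $G$ on $\Omega$. These $2$ conditions give $W(z)^H=0$, by Frobenius reciprocity.
\item For each $\chi\in\Sigma$, fix an expression of $\chi|_H$ as a sum of the $e(n-1)$ restrictions in Lemma~\ref{LemCount}. We require each of them to occur an even number of times in total. These $e(n-1)$ conditions make the character of $W(z)|_H$ twice a character.
\item Each self-dual irreducible $K$-module has even multiplicity in $W(z)$. As $m$ is odd, these are the irreducible modules of $\Sy_4$, so there are $5$ conditions.
\end{itemize}
By Lemma~\ref{LemCount} there are $39-2-5=32$ linearly independent solutions $z_1,\dots,z_{32}$. By Lemma~\ref{LemLagrangian}, each $W(z_j)$ is the module of some triple, which we fix.

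Let $\epsilon_j\in\bbF_2^4$ record the multiplicities modulo $2$ of the characters of $L$ in the intersection of the two Lagrangians of the $j$-th triple. There are $28$ linearly independent vectors $c\in\bbF_2^{32}$ with $\sum_jc_j\epsilon_j=0$. For each of them, the sum of the triples with $c_j=1$ satisfies the hypothesis of Lemma~\ref{LemTransversal}, and its module has $\pi$ equal to $\sum_jc_jz_j$. That lemma gives $28$ triples over $\Qbar$ with the required properties.

In each of these triples choose dual bases of the two Lagrangians. The form then has the standard hyperbolic matrix, and all entries of the matrices representing $G$ lie in a single number field, which we take to contain the $|G|$-th roots of unity. Infinitely many primes $p$ split completely in this field. All but finitely many of them are coprime to $|G|$ and to the denominators of the entries. Reduction modulo a prime above such a $p$ gives transversal triples over $\bbF_p$ and preserves all multiplicities.
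\end{proof}

\section{From transversal triples to Hopf algebras}\label{SecHopf}

Let $p$ be a prime as in Lemma~\ref{LemFamily}. A transversal triple over $\bbF_p$ can be written as $(V\oplus V^*,V^*,V)$, with the hyperbolic form. By Lemma~\ref{LemExtension}(a), the action of $G$ on $V\oplus V^*$ is induced by a $G$-extension $\cC$ of $\Vect_V$. Let $D$ be the group algebra of $V$, as an algebra in $\Vect_V$. Let $\cM$ be the category of right $D$-modules in $\cC$, and let $\cB$ be the fusion category of $D$-bimodules in $\cC$. Both are graded by $G$. We have $\cM_1\cong\Vect$, and $\cB$ is a $G$-extension of $\cB_1\cong\Vect_{V^*}$.

A \emph{frame} of $\cC$ is a choice of invertible objects $X_h\in\cC_h$ for $h\in H$ and $Y_k\in\cB_k$ for $k\in K$ such that $X_h\otimes X_{h'}\cong X_{hh'}$ and $Y_k\otimes_DY_{k'}\cong Y_{kk'}$. These objects span subcategories $\Vect_H^\alpha$ of $\cC$ and $\Vect_K^\beta$ of $\cB$. We call
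\[
(\alpha,\beta)\in\Ho^3(H,\bbC^\times)\times\Ho^3(K,\bbC^\times)
\]
the \emph{class} of the frame.

\begin{lemma}\label{LemFrame}
Every such $\cC$ has a frame.
\end{lemma}

\begin{proof}
Let $h\in H$. Since $h$ stabilizes $V^*$, Lemma~\ref{LemExtension}(b) shows that $\cC_h\cong\Vect_V$ as a left $\Vect_V$-module category. Thus $\cC_h$ has $|V|$ simple objects. The squares of their dimensions add up to $|V|$, so all of them are invertible.

Let $k\in K$. Since $k$ stabilizes $V$, the same lemma gives $\cM_k\cong\cC_k\boxtimes_{\Vect_V}\cM_1\cong\cM_1$. Hence
\[
\cB_k\cong\Fun_{\Vect_V}(\cM_1,\cM_k)\cong\Fun_{\Vect_V}(\cM_1,\cM_1)
\]
has $|V|$ simple objects, and again all of them are invertible.

The invertible objects of $\bigoplus_{h\in H}\cC_h$ and of $\bigoplus_{k\in K}\cB_k$ therefore form groups with quotients $H$ and $K$, respectively, and with kernels of order $|V|$. As $p$ does not divide $|G|$, the Schur--Zassenhaus theorem provides complements, and these form a frame.
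\end{proof}

The next lemma deals with Row~5 of Table~\ref{Tab}.

\begin{lemma}\label{LemAssociator}
There is a transversal triple $(W,V^*,V)$ over $\bbF_p$ with $W^G=0$ and $\pi(W)\neq0$, for which some corresponding $G$-extension $\cC$ of $\Vect_V$ has a frame of trivial class.
\end{lemma}

\begin{proof}
Let $\cC$ and $\cC'$ be extensions with frames, corresponding to two transversal triples. Then
\[
\bigoplus_{g\in G}\cC_g\boxtimes\cC_g'\subseteq\cC\boxtimes\cC'
\]
is a $G$-extension of $\Vect_{V\oplus V'}$ corresponding to the sum of the triples. Its category of $(D\boxtimes D')$-bimodules is $\bigoplus_g\cB_g\boxtimes\cB_g'$. The objects $X_h\boxtimes X_h'$ and $Y_k\boxtimes Y_k'$ form a frame, whose class is the sum of the two classes in the group
\[
T=\Ho^3(H,\bbC^\times)\times\Ho^3(K,\bbC^\times),
\]
which we write additively.

We claim that $T$ has $2$-rank at most $12$. For a finite group $X$, every element of order $2$ in $\Ho^3(X,\bbC^\times)$ comes from $\Ho^3(X,\bbF_2)$. By Nakaoka~\cite{Nak1960,Nak1961}, $\Ho_3(\Sy_r,\bbF_2)$ embeds in $\Ho_3(\Sy_\infty,\bbF_2)$, which has dimension $4$. As $m$ is odd, this gives $\dim\Ho^3(K,\bbF_2)\leqslant4$. The module $\bbF_2[\Sy_{n-1}/H]$ has two composition factors, both trivial, so Shapiro's lemma gives $\dim\Ho^3(H,\bbF_2)\leqslant8$. The claim follows.

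For each triple in Lemma~\ref{LemFamily} choose an extension and a frame, with class $\kappa_i\in T$, and consider the homomorphism
\[
\bbZ^{28}\to T,\quad(c_i)\mapsto\sum_ic_i\kappa_i.
\]
Its kernel is not contained in $2\bbZ^{28}$, for otherwise its image would have $2$-rank $28$. Choose $(c_i)$ in the kernel with some entry odd. After adding a multiple of $2|T|$ to each entry, we may assume that all $c_i$ are positive. Now apply the first paragraph to $c_i$ copies of the $i$-th extension, for all $i$. The resulting frame has trivial class, and the resulting module $W$ has $W^G=0$ and $\pi(W)=\sum_ic_i\pi(W_i)\neq0$.
\end{proof}

The intersection $L$ now supplies a fiber functor.

\begin{lemma}\label{LemFiber}
If $\cC$ has a frame of trivial class, then $\cC$ is Morita equivalent to $\Rep A$ for a Hopf algebra $A$ of dimension $|V||G|$.
\end{lemma}

\begin{proof}
The frame gives tensor embeddings $\Vect_H\to\cC$ and $\Vect_K\to\cB$. As $\cM$ is a $(\cC,\cB)$-bimodule category, it becomes a $\Vect_{H\times K}$-module category, with $(h,k)$ acting as $X_h\otimes-\otimes_DY_{k^{-1}}$. This functor is an equivalence from $\cM_g$ to $\cM_{hgk^{-1}}$. Since $G=HK$ and $\cM_1\cong\Vect$, each $\cM_g$ has exactly one simple object. Moreover, $H\times K$ is transitive on these objects, with stabilizer $\{(l,l)\mid l\in L\}\cong L$. Let $\mu\in\Ho^2(L,\bbC^\times)$ be as in Lemma~\ref{LemOstrik}. By Lemma~\ref{LemFactorization}, there is a $2$-cocycle $\varphi$ of $K$ such that $\mu\cdot\varphi|_L$ is the nontrivial class.

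Let $R=\bigoplus_hX_h$ be the group algebra of $H$ in $\cC$, and let $R'=\bigoplus_kY_k$ be the group algebra of $K$ twisted by $\varphi$. The latter is an algebra in $\cB$, and hence is an algebra in $\cC$ containing $D$. The $(R,R')$-bimodules in $\cC$ are precisely the modules in $\cM$ over the twisted group algebra of $H\times K$ that is untwisted on $H$ and has class $\varphi^{-1}$ on $K$. Since $\Ho^2(L,\bbC^\times)$ has order $2$, the classes $\varphi^{-1}$ and $\varphi$ agree on $L$. The group $2^2$ has exactly one irreducible projective representation with nontrivial class. So Lemma~\ref{LemOstrik} shows that the semisimple category of $(R,R')$-bimodules has exactly one simple object.

Let $\cF$ be the fusion category of $R$-bimodules in $\cC$. It is Morita equivalent to $\cC$, and it acts on the category of $(R,R')$-bimodules. A module category with one simple object is the same as a fiber functor. Therefore $\cF\cong\Rep A$ for a semisimple Hopf algebra $A$, and $\dim A=\FPdim\cC=|V||G|$.
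\end{proof}

\section{Proof of Theorem~\ref{Thm}}

Let $p$ be a prime as in Lemma~\ref{LemFamily}, let $V$, $W$ and $\cC$ be as in Lemma~\ref{LemAssociator}, and let $A$ be the Hopf algebra given by Lemma~\ref{LemFiber}. Then $\dim A=p^d\,n!/2$ with $d=\dim V\geqslant1$. Let $\cE\cong\Rep G$ be the subcategory of $\cZ(\cC)$ in Lemma~\ref{LemCenter}(b).

Since $\pi(W)\neq0$, Lemma~\ref{LemLagrangian} shows that $W$ has no $G$-invariant Lagrangian. By Lemma~\ref{LemCenter}(c), the category $\cC$ is not group-theoretical, and so neither is $\Rep A$. By~\cite[Proposition~4.5]{ENO2011}, solvability passes to centers and to fusion subcategories, and $\Rep G$ is solvable only if $G$ is. Hence $\Rep A$ is not solvable. This proves part~(a).

For parts~(b) and~(c), let $A'$ be any Hopf algebra Morita equivalent to $A$. Then $\dim A'=|V||G|$, and we identify $\cZ(\cC)$ with the category of Yetter--Drinfeld modules over $A'$. The three lemmas below show that $A'$ is simple and is not a double crossed product of proper Hopf subalgebras, which completes the proof of the theorem. For twisted doubles of simple groups, the statement corresponding to the first lemma follows from~\cite{NNW}.

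\begin{lemma}\label{LemMinimal}
Every fusion subcategory of $\cZ(\cC)$ other than $\Vect$ contains $\cE$.
\end{lemma}

\begin{proof}
Let $\cX$ be a fusion subcategory not containing $\cE$. As $G$ is simple, $\cX\cap\cE=\Vect$. Write $\cZ(\cC)=\cN^G$ as in Lemma~\ref{LemCenter}(a), let $X$ be a simple object of $\cX$, and let $\overline{X}$ be its underlying object in $\cN$. The $G$-module $\End_\cN(\overline{X})$ is the largest subobject of $X\otimes X^*$ lying in $\cE$. So $G$ acts trivially on it, and
\[
\End_\cN(\overline{X})=\End_\cN(\overline{X})^G=\End_{\cZ(\cC)}(X)=\bbC.
\]
Thus $\overline{X}$ is a simple object of $\cN$ whose isomorphism class is fixed by $G$. Its degree is central in $G$ and hence trivial. It follows that $\overline{X}$ is an element of $W^G=0$, that is, the unit object. Therefore $X$ lies in $\cX\cap\cE$, and $\cX=\Vect$.
\end{proof}

\begin{lemma}\label{LemNontrivial}
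The action of $A'$ is nontrivial on some object of $\cE$, and so is the coaction.
\end{lemma}

\begin{proof}
Suppose not. Let $\cF$ be the category of $A'$-modules if the coaction is trivial on $\cE$, and the category of $A'$-comodules otherwise. Then $\cZ(\cF)$ is $\cZ(\cC)$, possibly with the braiding reversed, and the forgetful functor $\cE\to\cF$ is fully faithful. By Lemma~\ref{LemEquiv}, $\cF$ is Morita equivalent to $\cD\rtimes G$ for some fusion category $\cD$.

Lemma~\ref{LemCenter}(b), applied to $\cD\rtimes G$, gives a Tannakian subcategory $\cE_1\cong\Rep G$ of $\cZ(\cF)$ whose centralizer de-equivariantizes to $\cZ(\cD)$. Lemma~\ref{LemMinimal} gives $\cE\subseteq\cE_1$, and so $\cE=\cE_1$ by dimension. Hence $\cZ(\cD)$ is tensor equivalent to $\cZ(\Vect_V)$, which is pointed. Every simple object of $\cD$ occurs in the image of an object of $\cZ(\cD)$, so $\cD$ is pointed, and then so is $\cD\rtimes G$. Thus $\cF$ is group-theoretical. This property is equivalent to the existence of a Lagrangian subcategory in the center (see~\cite[Section~2.3]{GNN}), and so is unaffected by reversing the braiding. Therefore $\cC$ is group-theoretical, contrary to part~(a).
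\end{proof}

\begin{lemma}\label{LemFinal}
The Hopf algebra $A'$ is simple, and is not a double crossed product of two proper Hopf subalgebras.
\end{lemma}

\begin{proof}
First suppose that $A'$ is a double crossed product of proper Hopf subalgebras $B$ and $C$. By Lemmas~\ref{LemYD}(b) and~\ref{LemMinimal} we have $\cE\subseteq\cX_B\cap\cX_C$. As $B\cap C=\bbC$, the coaction is trivial on $\cE$, contradicting Lemma~\ref{LemNontrivial}.

Next suppose that $B$ is a normal Hopf subalgebra with $\bbC\neq B\neq A'$, and let $Q=A'/A'B^+$. By Lemmas~\ref{LemYD}(a) and~\ref{LemMinimal} we have $\cE\subseteq\cX_B\cap\cY_B$. So on objects of $\cE$ the coaction has coefficients in $B$, while $B$ acts through the counit. Consequently the braiding on $\cE$ is
\[
x\otimes y\mapsto x_{(-1)}y\otimes x_{(0)}=y\otimes x,
\]
which means that the forgetful functor $\cE\to\Vect$ is symmetric. A symmetric fiber functor on $\Rep G$ over $\bbC$ is unique up to isomorphism~\cite[Theorem~3.2]{DeligneMilne}. Thus, viewing Yetter--Drinfeld modules as modules over the Drinfeld double of $A'$, we see that the quotient Hopf algebra of the double corresponding to $\cE$ is $\bbC G$.

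The double is the product of two Hopf subalgebras, which are copies of $A'$ and of its dual (up to taking opposites) and which record the action and the coaction. Their images in $\bbC G$ are $\bbC G_1$ and $\bbC G_2$ for subgroups $G_1$ and $G_2$ with $G=G_1G_2$. Since $\cE\subseteq\cY_B$, the map onto $\bbC G_1$ factors through $Q$. Since $\cE\subseteq\cX_B$, the map onto $\bbC G_2$ factors through $B^*$. By the Nichols--Zoeller theorem, $|G_1||G_2|$ divides
\[
\dim Q\cdot\dim B=\dim A'=|V||G|.
\]
As $|G|$ is coprime to $|V|$, it follows that $|G_1||G_2|$ divides $|G|$, and so the factorization $G=G_1G_2$ is exact. By Lemma~\ref{LemNoExact}, either $G_1=1$ or $G_2=1$. Then the action or the coaction is trivial on $\cE$, again contradicting Lemma~\ref{LemNontrivial}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM}
N. Andruskiewitsch and M. M\"uller,
Examples of extensions of Hopf algebras,
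\emph{Rev. Colombiana Mat.}, 49 (2015), arXiv:1503.07344.

\bibitem{DeligneMilne}
P. Deligne and J. S. Milne,
Tannakian categories,
in \emph{Hodge cycles, motives, and Shimura varieties}, Lecture Notes in Math. 900, Springer, 1982, pp. 101--228.

\bibitem{DixonMortimer}
J. D. Dixon and B. Mortimer,
\emph{Permutation groups}, Springer, 1996.

\bibitem{EG}
P. Etingof and C. Galindo,
Reflection fusion categories,
\emph{J. Algebra}, 516 (2018), 172--196.

\bibitem{EGNO}
P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik,
\emph{Tensor categories}, Amer. Math. Soc., 2015.

\bibitem{ENO2005}
P. Etingof, D. Nikshych and V. Ostrik,
On fusion categories,
\emph{Ann. of Math. (2)}, 162 (2005), 581--642.

\bibitem{ENO2010}
P. Etingof, D. Nikshych and V. Ostrik,
Fusion categories and homotopy theory,
\emph{Quantum Topol.}, 1 (2010), 209--273.

\bibitem{ENO2011}
P. Etingof, D. Nikshych and V. Ostrik,
Weakly group-theoretical and solvable fusion categories,
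\emph{Adv. Math.}, 226 (2011), 176--205.

\bibitem{GN}
C. Galindo and S. Natale,
Simple Hopf algebras and deformations of finite groups,
\emph{Math. Res. Lett.}, 14 (2007), 943--954.

\bibitem{GNN}
S. Gelaki, D. Naidu and D. Nikshych,
Centers of graded fusion categories,
\emph{Algebra Number Theory}, 3 (2009), 959--990.

\bibitem{GLWX}
R. M. Guralnick, C. H. Li, L. Wang and B. Xia,
Factorizations of almost simple groups with applications,
arXiv:2402.18373.

\bibitem{Kac}
G. I. Kac,
Extensions of groups to ring groups,
\emph{Math. USSR-Sb.}, 5 (1968), 451--474.

\bibitem{Kantor}
W. M. Kantor,
$k$-homogeneous groups,
\emph{Math. Z.}, 124 (1972), 261--265.

\bibitem{LWX}
C. H. Li, L. Wang and B. Xia,
Factorizations of almost simple linear groups,
arXiv preprint, June 2021.

\bibitem{LPS}
M. W. Liebeck, C. E. Praeger and J. Saxl,
The maximal factorizations of the finite simple groups and their automorphism groups,
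\emph{Mem. Amer. Math. Soc.}, 86 (1990), no. 432.

\bibitem{MM}
E. Meir and E. Musicantov,
Module categories over graded fusion categories,
\emph{J. Pure Appl. Algebra}, 216 (2012), 2449--2466.

\bibitem{NNW}
D. Naidu, D. Nikshych and S. Witherspoon,
Fusion subcategories of representation categories of twisted quantum doubles of finite groups,
\emph{Int. Math. Res. Not.}, (2009), 4183--4219.

\bibitem{Nak1960}
M. Nakaoka,
Decomposition theorem for homology groups of symmetric groups,
\emph{Ann. of Math. (2)}, 71 (1960), 16--42.

\bibitem{Nak1961}
M. Nakaoka,
Homology of the infinite symmetric group,
\emph{Ann. of Math. (2)}, 73 (1961), 229--257.

\bibitem{Natale}
S. Natale,
On group theoretical Hopf algebras and exact factorizations of finite groups,
\emph{J. Algebra}, 270 (2003), 199--211.

\bibitem{NZ}
W. D. Nichols and M. B. Zoeller,
A Hopf algebra freeness theorem,
\emph{Amer. J. Math.}, 111 (1989), 381--385.

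\bibitem{Nik1998}
D. Nikshych,
$K_0$-rings and twisting of finite dimensional semisimple Hopf algebras,
\emph{Comm. Algebra}, 26 (1998), 321--342.

\bibitem{Nik2008}
D. Nikshych,
Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories,
\emph{Selecta Math.}, 14 (2008), 145--161.

\bibitem{Ostrik}
V. Ostrik,
Module categories over the Drinfeld double of a finite group,
\emph{Int. Math. Res. Not.}, (2003), 1507--1520.

\bibitem{WW}
J. Wiegold and A. G. Williamson,
The factorisation of the alternating and symmetric groups,
\emph{Math. Z.}, 175 (1980), 171--179.

\end{thebibliography}

\end{document}
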